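# Thermal phases of non critical holographic QCD with charged flavor branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the thermal phase diagram of the non critical $AdS_6$ model of QCD when the D4 and anti-D4 flavor probes couple to the RR five-form with any strength $|a|<1$. This coupling has so far been dropped from the thermodynamics of the model, because it appeared to give a divergent free energy difference. We minimize the probe action analytically over all embeddings. In the confining phase the minimum is unique and depends smoothly on the brane separation $L$. In the deconfining phase there is at most one transition, and it is of first order. There is a critical coupling $a_*$, with $0.730<a_*<0.735$, beyond which deconfinement and chiral symmetry restoration do not coincide for any $L$. The value $a=2/\sqrt5$ suggested by the ten dimensional brane action lies in this range. For this value the restoration temperature obeys $1.62<T_\chi L<1.70$, about ten times the result for uncharged branes, and the phase diagram differs qualitatively from that of the Sakai-Sugimoto model.

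## 1 Introduction

The Sakai-Sugimoto model [1] has three thermal phases [2]. One is confining, one is deconfined with broken chiral symmetry, and one is chirally symmetric. The intermediate phase exists only if the separation $L$ of the flavor branes is small compared with the radius $R$ of the circle on which they are placed.

A non critical version of the model is obtained by placing D4 and $\overline{\rm D4}$ probes [3] in the near extremal $AdS_6$ background [4, 5]. The probe action contains a DBI term and a Chern-Simons (CS) term $\tilde a\int C_5$. The coefficient of the latter is not known. Copying the ten dimensional action gives $\tilde a=1$, and the ratio of the two terms is $a=2\tilde a/\sqrt5$ [3].

Mazo and Sonnenschein [6] studied this model at finite temperature. For $a=0$ they found numerically that chiral symmetry is restored at $T=0.169/L$, unless $L>1.06R$, in which case it is restored at deconfinement. This closely resembles the critical model. For $a\neq0$ they reported a divergent free energy difference and therefore discarded the CS term. Later work on the model did the same [7, 8].

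Charged probes are better understood in $AdS_5\times S^5$, where the RR field is known to bend them [9, 10]. The closest work to ours is that of Davis and Kim [11]. They considered a charged brane and antibrane separated along a non compact direction of the $AdS_5$ black hole, and showed that the connected and the bent disconnected solutions have a finite free energy difference. They then found numerically a maximal separation, a transition between the two solutions, and a limiting charge for one of the two orientations (see also [12]). The same bending removes the divergence of [6], and we do not claim this mechanism as new.

In this paper we solve the resulting problem, on the compact circle and in both backgrounds, for every $|a|<1$. We prove how many branches of solutions there are, and that the dominant solution minimizes the action among all embeddings. The outcome is that chiral symmetry is restored at

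$$T_\chi=\max\left\{\frac1{2\pi R},\ \frac{C(a)}{L},\ \frac{C(-a)}{2\pi R-L}\right\},\qquad 0<L<2\pi R .\tag{1.1}$$

The function $C(a)$ is given by the variational formula (4.11). It vanishes for $a\le-a_0$, where $0.29<a_0<0.30$, and increases strictly to infinity on $(-a_0,1)$. It passes through 1 at a coupling $a_*$ between $0.730$ and $0.735$, that is at $\tilde a\approx0.82$. For $|a|\ge a_*$ the intermediate phase is present at every separation. The resemblance to the critical model found in [6] is therefore lost at $\tilde a=1$.

Section 2 reviews the model. In section 3 we reduce the minimization of the action to that of a function of one variable, and find a convenient representation of the separation. In section 4 we derive the phase diagram and extend the analysis to other dimensions. Section 5 is a summary.

## 2 Review of the near extremal $AdS_6$ model at finite temperature

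The model has two Euclidean backgrounds, both with a constant dilaton [4, 6]. We write $x$ for the coordinate $x_4\sim x_4+2\pi R$ and rescale $u\to R_{AdS}^2u$. With $f=1-u_h^5/u^5$ the metrics are

$$\frac{ds^2_{low}}{R_{AdS}^2}=u^2\left(dt^2+d\vec x^{\,2}+f\,dx^2\right)+\frac{du^2}{u^2f},\qquad u_h=\frac{2}{5R},\tag{2.1}$$

$$\frac{ds^2_{high}}{R_{AdS}^2}=u^2\left(f\,dt^2+d\vec x^{\,2}+dx^2\right)+\frac{du^2}{u^2f},\qquad u_h=\frac{4\pi T}{5}.\tag{2.2}$$

The first is confining and dominates below $T_d=1/2\pi R$. The second dominates above $T_d$. In the probe limit $N_f\ll N_c$ the flavor branes do not affect this first order transition.

We use units in which $u_h=1$ and define

$$s=\sqrt f,\qquad b=\sqrt{1-a^2},\qquad \nu=\tfrac15,\qquad \lambda=Lu_h,\qquad\bar\lambda=(2\pi R-L)u_h .$$

A flavor brane fills $t,\vec x$ and traces an oriented curve in the $(u,x)$ space. The worldvolume gauge fields are set to zero. The free energy density of a brane-antibrane pair is $T_4e^{-\phi}R_{AdS}^5u_h^4\,E$, where [3, 6]

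$$E=\int\left[\sqrt{u^{10}s^2dx^2+u^6s^{-2\epsilon}du^2}-a\,u^5s^2\,dx\right].\tag{2.3}$$

Here $\epsilon=1$ in the background (2.1) and $\epsilon=0$ in (2.2). We have taken $C_5\propto u^5s^2=u^5-1$, rather than $u^5$, because a regular five-form must vanish where one of its circles shrinks. The same choice is made in [11]. The constant does not enter the equation of motion.

The curve comes in from $u=\infty$ at $x=0$ and returns to $u=\infty$ at $x=\lambda$, modulo the period $\lambda+\bar\lambda$. In (2.2) it may also consist of two pieces that end on the horizon, and then chiral symmetry is restored.

For $a\ne0$ the two arcs of the circle are inequivalent, so $L$ ranges over $(0,2\pi R)$. The reflection $x\to-x$ acts as

$$(a,\lambda,\bar\lambda)\to(-a,\bar\lambda,\lambda).\tag{2.4}$$

We assume $|a|<1$. For $|a|>1$ a brane wrapping the circle at large $u$ has arbitrarily negative action. We do not treat the marginal case.

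## 3 Near extremal $AdS_6$ model with charged flavor branes

### 3.1 The classical configurations

Define the inclination of the curve by $\tan\theta=u^2s^{1+\epsilon}dx/|du|$. The momentum conjugate to $x$ is $p=u^5s\sin\theta-au^5s^2$. It is conserved, so along a solution

$$\sin\theta=\sigma\equiv as+\frac{p}{u^5s}=as+p\,\frac{1-s^2}{s}.\tag{3.1}$$

By (2.4) it is enough to consider $p\ge0$, with either sign of $a$. The turning point $u_0$, at which $\sigma=1$, is determined by $p=s(1-as)/(1-s^2)$. The derivative of this expression is $(1-2as+s^2)/(1-s^2)^2>0$. Hence $p\mapsto u_0(p)$ is an increasing bijection from $[0,\infty)$ to $[1,\infty)$, and $|\sigma|<1$ for $u>u_0$.

For $p>0$ the solution is U shaped. Its asymptotic separation is

$$\ell_a(p)=2\int_{u_0}^\infty\frac{du}{u^2s^{1+\epsilon}}\frac{\sigma}{\sqrt{1-\sigma^2}} .\tag{3.2}$$

A solution that reaches $u=1$ has $p=0$. In the black hole background this is the disconnected configuration. Its two branes lean towards each other, for $a>0$, by the total amount

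$$\ell_a(0)=2a\int_0^1\frac{dz}{\sqrt{b^2+a^2z^5}} .\tag{3.3}$$

On any solution the integrand of (2.3) equals $p\,dx+u^3s^{-\epsilon}\sqrt{1-\sigma^2}\,|du|$. Since $\sigma=a+O(u^{-5})$, with a cutoff at $u=U$ all the solutions have the same divergence $bU^4/2$. We subtract it from $E$ from now on. The action of the U shaped solution is then $p\,\ell_a(p)+H_a(p)$, where

$$H_a(p)=\lim_{U\to\infty}\left[2\int_{u_0}^Udu\,u^3s^{-\epsilon}\sqrt{1-\sigma^2}-\frac b2U^4\right].\tag{3.4}$$

The integrand vanishes at $u_0$, so differentiation gives $H_a'=-\ell_a$. We define

$$G_a(p)\equiv H_a(0)-H_a(p)=\int_0^p\ell_a(q)\,dq .\tag{3.5}$$

The disconnected branes of [6] were taken to lie at constant $x$. This requires $\sigma\equiv0$, which contradicts (3.1) unless $a=0$. Their action exceeds that of the true solutions by $(1-b)U^4/2+O(1)$, which accounts for a divergent difference.

### 3.2 A lower bound on the free energy

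To compare the solutions with arbitrary embeddings we use a calibration argument, in the sense of [13], adapted to the lowest point of the embedding. In the region $u\ge u_0(p)$ the Cauchy-Schwarz inequality and (3.1) give, for any line element,

$$dE\ \ge\ p\,dx+u^3s^{-\epsilon}\sqrt{1-\sigma^2}\,|du| .\tag{3.6}$$

Equality holds only if the line element obeys (3.1).

Consider any connected curve with the given endpoints, and suppose first that $\int dx>0$. Then $\int dx\ge\lambda$, whatever the winding number. The lowest point of the curve is $u_0(p)$ for a unique $p\geq 0$, and every larger $u$ is crossed at least twice. Integrating (3.6) with this $p$ we get

$$E-H_a(0)\ \ge\ V_a(p;\lambda)\equiv p\lambda-G_a(p).\tag{3.7}$$

If $\int dx<0$ we apply (2.4). Since $H_a(0)$ is even in $a$, the bound becomes $V_{-a}(p;\bar\lambda)$. A configuration that reaches $u=1$, connected or not, obeys the bound with $p=0$, where $V=0$.

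Extra closed curves, and curves with both ends on the horizon, only raise the action, because the CS term in (2.3) is at most $|a|$ times the DBI term. For the same reason a minimizing curve cannot cross itself. If the embedding depends on $t$ and $\vec x$, dropping the derivatives along these directions does not increase the DBI term and leaves the CS term unchanged. The bound then applies at each $(t,\vec x)$.

The bound is sharp. At a minimum of $V_a$ with $p>0$ we have $\ell_a(p)=\lambda$, so the U shaped solution has the right endpoints and saturates (3.7). The value $V=0$ is attained at high temperature by the disconnected solution. A minimum at $p=0$ at low temperature is treated in section 4.1. We conclude that

$$E_{min}-H_a(0)=\min\left\{\min_{p\ge0}V_a(p;\lambda),\ \min_{p\ge0}V_{-a}(p;\bar\lambda)\right\}.\tag{3.8}$$

### 3.3 The separation distance

The phase structure now depends on the shape of $\ell_a(p)$. To find it we change variables:

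$$u^5=\frac{1+v}2,\qquad v=\cosh\chi,\qquad s=\tanh\frac\chi2,\qquad g\equiv\frac1u=\Big(\frac{1+v}2\Big)^{-\nu},$$

$$a=\tanh\alpha=\sin\psi,\qquad \frac{2p-a}{b}=\sinh\eta=\tan\gamma ,\tag{3.9}$$

with $|\psi|,|\gamma|<\pi/2$. Then $du/u=\nu s\,d\chi$ and $\sigma=(av+2p-a)/\sinh\chi$. The turning point is at $\chi_0=\alpha+\eta$.

We parametrize half of the brane by $\tau\ge0$, where

$$v=M+N\cosh\tau,\qquad M=\sinh\alpha\sinh\eta,\qquad N=\cosh\alpha\cosh\eta .\tag{3.10}$$

Let subscripts on $v$ and $\chi$ denote partial derivatives with respect to $\alpha,\eta,\tau$. From (3.10),

$$v_\alpha=av+2p-a,\qquad v_\alpha^2+\frac{v_\tau^2}{\cosh^2\alpha}=v^2-1 .\tag{3.11}$$

Thus $\sigma=\chi_\alpha$ and $\sqrt{1-\sigma^2}=b\chi_\tau$, and (3.2) becomes

$$\ell_a=\frac{2\nu}{b}\int_0^\infty d\tau\;g\,s^{-\epsilon}\sigma .\tag{3.12}$$

The range of integration is now fixed. For $p>0$ the integrand is smooth and decays like $e^{-\nu\tau}$ together with its derivatives, so we may differentiate under the integral. For $\epsilon=0$, dominated convergence shows that $\ell_a(p)$ tends to (3.3) as $p\to0$.

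As $p\to\infty$ we have $v/N\to a+\cosh\tau$, and therefore in both backgrounds

$$\Big(\frac N2\Big)^{\nu}\ell_a\to\frac{2\nu}{b}K(a),\qquad K(c)\equiv\int_0^\infty d\tau\,\frac{1+c\cosh\tau}{(c+\cosh\tau)^{1+\nu}} .\tag{3.13}$$

Since $N\simeq2p/b^2$, the separation falls off as $p^{-\nu}$.

We will need the sign of $K$. It is positive for $c\ge0$. For $c=-A<0$ we expand in $A$, using

$$I(m)\equiv\int_0^\infty\frac{d\tau}{\cosh^m\tau}=\frac{\sqrt\pi\,\Gamma(m/2)}{2\,\Gamma((m+1)/2)},\qquad I(m+2)=\frac{m}{m+1}I(m).$$

The result is

$$\begin{aligned}K(-A)&=I(1+\nu)-(1-\nu)\sum_{n\ge1}\frac{(1+\nu)_{n-1}}{n!}\,I(n-1+\nu)\,A^n\\&=1.3873-4.5292A-0.6659A^2-0.3321A^3-\dots\end{aligned}\tag{3.14}$$

The coefficients in the sum are positive and decreasing. Hence $K(-A)$ is strictly decreasing, and the tail of the series is bounded by a geometric series. It follows that $K(c)$ has exactly one zero in $(-1,1]$, at $c=-a_0$, with

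$$0.29<a_0<0.30 .\tag{3.15}$$

It is negative below this zero and positive above it.

## 4 The thermal phases

### 4.1 Low temperature phase

Here $\epsilon=1$ and $\lambda+\bar\lambda=4\pi\nu$. By (2.4) we may take $a\ge0$.

We join the two functions in (3.8) into one function on the real line. Let $V(p)=V_a(p;\lambda)$ for $p\ge0$ and $V(p)=V_{-a}(-p;\bar\lambda)$ for $p\le0$. Then $V'=\lambda-\hat\ell$, where $\hat\ell=\ell_a(p)$ for $p>0$ and $\hat\ell=4\pi\nu-\ell_{-a}(-p)$ for $p<0$.

Reversing the signs of $a$ and $p$ reverses those of $\alpha$ and $\eta$ and leaves $v$ unchanged. So for both signs of $p$, (3.12) gives

$$\hat\ell=4\pi\nu\,\Theta(-p)+\frac{2\nu}b\int_0^\infty d\tau\,\Phi\,v_\alpha,\qquad \Phi=\frac{g}{v-1},\tag{4.1}$$

where $\Theta$ is the step function.

This expression is continuous at $p=0$. To see this, write $v_\alpha=a(v-1)+2p$. The first term gives a continuous contribution. For small $p$ the second is dominated by small $\tau$, where $v-1\simeq(4p^2+\tau^2/b^2)/2$. It tends to $\pm2\pi\nu$ as $p\to0^\pm$, and this jump cancels that of the step function. The solution with $p=0$ passes smoothly through the tip of the cigar, has separation $\hat\ell(0)$, and saturates (3.7).

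The derivative of $\hat\ell$ can be found in closed form. From (3.10) one checks that $v_{\alpha\eta}=N+M\cosh\tau$ and

$$v_\alpha v_\eta=v\,v_{\alpha\eta}-\cosh\tau,\qquad v_\tau\sinh\tau=v\cosh\tau-v_{\alpha\eta}.$$

The sum of the last two expressions is $(v-1)(v_{\alpha\eta}+\cosh\tau)$. Therefore

$$\begin{aligned}\partial_\eta(\Phi v_\alpha)+\partial_\tau(\Phi\sinh\tau)&=(v_{\alpha\eta}+\cosh\tau)\frac{dg}{dv}\\&=-\nu\Big(\frac N2\Big)^{-\nu}\frac{1+c\cosh\tau}{(c+\cosh\tau)^{1+\nu}},\end{aligned}\tag{4.2}$$

where $c=(1+M)/N=\cos(\gamma-\psi)$. For $p\ne0$ the function $\Phi\sinh\tau$ vanishes at both ends of the integration range. We obtain

$$\frac{d\hat\ell}{d\eta}=-\frac{2\nu^2}{b}\Big(\frac N2\Big)^{-\nu}K\big(\cos(\gamma-\psi)\big).\tag{4.3}$$

The right hand side is analytic, so (4.3) holds at $p=0$ as well.

As $\gamma$ runs from $-\pi/2$ to $\pi/2$, the function $\hat\ell$ starts at $4\pi\nu$ and ends at $0$. The angle $\gamma-\psi$ stays inside $(-\pi,\pi/2)$, so there are two cases:

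- If $a\le a_0$, then $K>0$ throughout and $\hat\ell$ decreases.
- If $a>a_0$, then $K$ changes sign once. The function $\hat\ell$ first rises above $4\pi\nu$ and then decreases to zero.

In both cases each $\lambda\in(0,4\pi\nu)$ is attained exactly once, with $\hat\ell'<0$. This point is the only critical point of $V$ and is its global minimum.

Thus for every $a$ and $L$ the confining phase has a unique ground state embedding. It is connected, so chiral symmetry is broken. Its free energy is analytic in $L$, and there is no transition inside this phase.

### 4.2 Connected branes in the black hole background

From here on $\epsilon=0$, and $a$ has either sign. The function $\chi(\eta,\tau)$ of (3.10) is the distance from a fixed point in the hyperbolic plane with metric $d\eta^2+\cosh^2\eta\,d\tau^2$. This lets us exchange the Laplacian with the integration over $\tau$, as is done for Radon transforms [14].

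Explicitly, let

$$D=\frac1{\cosh\eta}\,\partial_\eta\cosh\eta\,\partial_\eta+\frac1{\cosh^2\eta}\,\partial_\tau^2 .$$

From (3.10) we have $Dv=2v$ and $v_\eta^2+v_\tau^2/\cosh^2\eta=v^2-1$. So on functions of $\chi$ the operator $D$ acts as $\partial_\chi^2+\coth\chi\,\partial_\chi$.

The integrand $g\sigma=g\chi_\alpha$ is the $\alpha$ derivative of a primitive of $g(\chi)$, and $D$ commutes with $\partial_\alpha$. Using $dg/d\chi=-\nu sg$ we find

$$D(g\sigma)=\sigma\,\frac{d}{d\chi}\Big(\frac{dg}{d\chi}+g\coth\chi\Big)=-Wg\sigma,\qquad W=\nu-\nu^2s^2+\frac1{\sinh^2\chi}.\tag{4.4}$$

The function $W$ is positive and strictly decreasing in $\chi$.

We integrate (4.4) over $\tau$. The term with $\partial^2_\tau$ drops out, because $g\sigma$ is even in $\tau$ and decays at infinity. Since $\cosh\eta\,\partial_\eta=\partial_\gamma$, the result is

$$\frac{d^2\ell_a}{d\gamma^2}=-\frac{2\nu}b\cosh^2\eta\int_0^\infty d\tau\,Wg\sigma .\tag{4.5}$$

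**The case $a\ge0$.** Here $\sigma>0$, so $\ell_a$ is a positive and strictly concave function of $\gamma$. It tends to zero as $p\to\infty$.

It also increases near $p=0$. Indeed, for small $\chi_0$ and $0\le\tau\le\chi_0$ we have $\chi=O(\chi_0)$ and $2p\simeq\chi_0$, so $\sigma\ge2p/\sinh\chi$ is bounded away from zero. Then (4.5) gives $d^2\ell_a/d\gamma^2\le-{\rm const}/\chi_0$. This is not integrable at $\chi_0=0$, so $d\ell_a/d\gamma\to+\infty$ there. Hence $\ell_a$ rises to a single maximum and then falls to zero.

**The case $a<0$.** Now $\sigma=p(1-\kappa s^2)/s$ with $\kappa=(p-a)/p$. It decreases along the brane from $1$ to $a$, so we can use it as the integration variable:

$$\ell_a=4\nu\int_a^1\frac{\sigma\,d\sigma}{\sqrt{1-\sigma^2}}\;m,\qquad m=\frac{s\,(1-s^2)^{\nu-1}}{\sqrt{\sigma^2+4p(p-a)}} .\tag{4.6}$$

The square root in $m$ equals $p(1+\kappa s^2)/s$. At fixed $\sigma$ we have $p\,\partial_ps=s(1-s^2)/(1+\kappa s^2)$. Hence

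$$\begin{aligned}p\,\partial_p\ln\big[(p-a)^\nu m\big]&=\frac\nu\kappa+\frac{1+(1-2\nu)s^2}{1+\kappa s^2}-\frac{2(1+\kappa)s^2}{(1+\kappa s^2)^2}\\&=\frac{1-\kappa s^2}{(1+\kappa s^2)^2}\Big[1-s^2+\frac\nu\kappa(1+\kappa s^2)\Big].\end{aligned}\tag{4.7}$$

This has the same sign as $\sigma$, and therefore

$$\frac{d}{dp}\big[(p-a)^\nu\ell_a(p)\big]>0\qquad(a<0).\tag{4.8}$$

The quantity in brackets is negative at $p=0$. By (3.13) it tends to a positive multiple of $K(a)$. So if $a\le-a_0$, then $\ell_a<0$ for all $p$. If $-a_0<a<0$, then $\ell_a$ has a single zero $p_1$ and is positive beyond it.

In the second case let $W_*$ be the value of $W$ at the point of the brane where $\sigma=0$. Both $W$ and $\sigma$ decrease along the brane, so $(W-W_*)\sigma\ge0$. For $p\ge p_1$ this gives

$$\int_0^\infty d\tau\,Wg\sigma>W_*\int_0^\infty d\tau\,g\sigma\ge0 .\tag{4.9}$$

By (4.5), $\ell_a$ is again strictly concave in $\gamma$ in this range.

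To summarize, for every $a>-a_0$ the separation is positive on a single interval $p>p_1$, where $p_1=0$ if $a\ge0$. On this interval it has exactly one critical point, a maximum at some $p_m$, and it tends to zero at infinity. For $a\le-a_0$ it is never positive.

### 4.3 Intermediate and high temperature phases

Since $\partial_pV_a=\lambda-\ell_a$, the function $V_a$ has at most one local minimum at $p>0$. This is the root of $\ell_a(p)=\lambda$ with $p>p_m$, and it depends analytically on $\lambda$. A second root, when it exists, is a local maximum.

By (3.7), the minimum lies below the disconnected solution exactly when

$$\lambda<\lambda_c(a)\equiv\sup_{p>0}\frac{G_a(p)}p .\tag{4.10}$$

As $\lambda=4\pi TL/5$, this condition is $TL<C(a)$, where

$$C(a)=\frac5{4\pi}\,\sup_{p>0}\ \frac1p\int_0^p\ell_a(q)\,dq .\tag{4.11}$$

For $a\le-a_0$ the ratio $G_a/p$ is negative and tends to zero, so $C(a)=0$.

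For $a>-a_0$ the ratio is positive at large $p$, where $G_a\sim p^{1-\nu}$, and tends to zero. Its derivative has the sign of $p\ell_a-G_a$. This function is non negative at $p_1$ and has derivative $p\ell_a'$. It therefore has exactly one zero $p_c$ beyond $p_1$, and $p_c>p_m$. Since $G_a\le0$ for $p\le p_1$, the supremum is attained at $p_c$, and

$$\lambda_c=\ell_a(p_c)>\max\{0,\ell_a(0)\}.\tag{4.12}$$

By (4.12) and its image under (2.4), the leaning branes do not meet outside the horizon when they are the preferred configuration.

At $\lambda=\lambda_c$ the minimum of $V_a$ jumps from $p_c$ to $0$. Using $\partial V_a/\partial\lambda=p$, the latent heat density is

$$N_fT_4e^{-\phi}R_{AdS}^5u_h^4\;p_c\lambda_c>0 .\tag{4.13}$$

The transition is thus of first order.

Next we show that $C(a)$ is increasing. Since $\ell_a'(p_c)\neq0$, the point $p_c$ depends smoothly on $a$, and $d\lambda_c/da=\partial_aG_a(p_c)/p_c$.

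At $\lambda=\lambda_c$ let $w_0(u)$ be the distance in $x$ between the disconnected branes. Let $w_c(u)$ be the width of the U shaped brane, set to zero for $u<u_0$. Differentiating (3.4) with respect to $a$ and integrating by parts, we get

$$\partial_aG_a(p_c)=\int_1^\infty(u^5-1)\,(w_c'-w_0')\,du=5\int_1^\infty u^4\,(w_0-w_c)\,du .\tag{4.14}$$

There is no boundary term, since $w_0-w_c=O(u^{-6})$.

The function $w_0$ is monotonic, and by (4.12) it is positive at both ends. So $w_0>w_c$ for $u\le u_0$. For $u>u_0$, (3.1) gives $w_c'>w_0'$, and the two widths have the same limit. So $w_0>w_c$ there as well, and

$$\frac{dC}{da}>0\qquad(-a_0<a<1).\tag{4.15}$$

As $a\downarrow-a_0$, (4.8) bounds $\ell_a$ by a constant times $K(a)$, so $C\to0$. As $a\to1$ the integral (3.3) diverges, so $C\to\infty$. There is therefore a unique coupling $a_*$ with $C(a_*)=1$.

### 4.4 The critical temperature

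We first derive two elementary bounds for $a\ge0$. The mean of $z^5$ on $[0,1]$ is $1/6$, so Jensen's inequality applied to (3.3) gives $\ell_a(0)\ge2a/\sqrt{1-5a^2/6}$.

For an upper bound put $y=u^{-5}$ and $y_0=u_0^{-5}$. Then

$$\ell_a=2\nu\int_0^{y_0}dy\,\frac{y^{\nu-1}\sigma}{\sqrt Q},\qquad Q=s^2(1-\sigma^2)=1-y-\big(a+(p-a)y\big)^2 .\tag{4.16}$$

The function $Q$ is concave, so $Q\ge b^2(1-y/y_0)$. Also $\sigma=as+py/s\le a+y/y_0$. Hence $\ell_a\le\frac{2}{5b}B(\frac15,\frac12)(a+\frac27)$. Since $B(\frac15,\frac12)=6.26865\ldots<2\pi$, we obtain

$$\frac{5a}{2\pi\sqrt{1-5a^2/6}}<C(a)<\frac{a+2/7}{\sqrt{1-a^2}}\qquad(0\le a<1).\tag{4.17}$$

At $a=2/\sqrt5$ the lower bound is $\sqrt{15}/\pi>1$. This already proves that $a_*<2/\sqrt5$.

Sharper bounds come from the special point $p=a$. There $Q=b^2-y$, and the integrals are Euler integrals for the hypergeometric function $F={}_2F_1$. With $Z=B(\frac15,\frac12)\,b^{-3/5}$ we find

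$$\begin{aligned}\ell_a(0)&=2a\,F\big(\tfrac12,1;\tfrac65;a^2\big)=\tfrac25B\big(\tfrac15,\tfrac3{10}\big)\big(\tfrac ab\big)^{3/5}-\tfrac43F\big(\tfrac12,\tfrac3{10};\tfrac{13}{10};-\tfrac{b^2}{a^2}\big),\\ \ell_a(a)&=\tfrac{2a}5\,Z\,F\big(\tfrac12,\tfrac15;\tfrac7{10};b^2\big),\\ \ell_a'(a)&=-\tfrac4{25}\,Z\,F\big(-\tfrac12,\tfrac65;\tfrac7{10};b^2\big),\\ G_a(a)&=\tfrac{5a}8\,\ell_a(0)-\tfrac12+\tfrac14\,Z\,F\big(\tfrac12,-\tfrac45;\tfrac7{10};b^2\big).\end{aligned}\tag{4.18}$$

For the third line we write (4.16) as a contour integral around $y_0$ and differentiate with respect to $p$. This gives the finite part of $2\nu\int_0^{b^2}y^\nu(1-y)^{1/2}(b^2-y)^{-3/2}dy$.

For the last line, an integration by parts in (3.4) gives $H_a(0)=\frac{5a}8\ell_a(0)-\frac12$. The subtraction in (3.4) makes $H_a(a)$ the finite part of $2\nu\int_0^{b^2}y^{\nu-2}(1-y)^{-1/2}(b^2-y)^{1/2}dy$.

In all the series (4.18) the coefficients decrease in modulus, so the tails are bounded by geometric series. Summing them gives the following values, with errors below $10^{-3}$.

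| $a$ | $\ell_a(0)$ | $\ell_a(a)$ | $G_a(a)/a$ |
|---|---|---|---|
| $0.730$ | $1.9921$ | $2.5104$ | $2.5011$ |
| $0.735$ | $2.0184$ | $2.5349$ | $2.5307$ |
| $2/\sqrt5$ | $3.3994$ | $3.7513$ | $4.0745$ |

These are to be compared with $\lambda_c(a_*)=4\pi/5=2.5132\ldots$. The last column is a lower bound on $\lambda_c$, so $a_*<0.735$.

At $a=0.730$ the hypergeometric function in $\ell_a'(a)$ exceeds $1-\frac67b^2/a^2>0$. So $\ell_a'(a)<0$, and $p=a$ lies beyond $p_m$. It lies before $p_c$, because $\ell_a(a)>G_a(a)/a$. Hence $\lambda_c=\ell_a(p_c)<\ell_a(a)<4\pi/5$. We have shown that

$$0.730<a_*<0.735 .\tag{4.19}$$

Finally take $a=2/\sqrt5$. The table gives $\lambda_c>4.073$. For an upper bound consider $p=a/2$, where $\gamma=0$, $v=\sqrt5\cosh\tau$ and $\sigma>a$. Applying Jensen's inequality to (3.12), with the weight $\cosh^{-\nu}\tau$, gives

$$\ell_a(a/2)>\frac45\,I(\nu)\left[\frac{\sqrt5+I(1+\nu)/I(\nu)}2\right]^{-\nu}>4.33 ,$$

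where $I(\nu)=5.6615\ldots$ and $I(1+\nu)=1.3872\ldots$.

Now set $\lambda=4.25$. The local minimum of $V_a$ lies in $a/2<p<a$, that is in $0<\gamma<\psi=\arctan2$. In this range concavity gives $\lambda-\ell_a\le\gamma/2\psi$. Therefore

$$V_a(p;\lambda)\ge V_a(a;\lambda)-\int_{a/2}^a\frac{\gamma\,dp}{2\psi}>0.174\,a-\frac a4\Big(1-\frac{\ln5}{4\psi}\Big)>0 ,$$

since the subtracted term is less than $0.160\,a$. Thus $\lambda_c<4.25$, and

$$1.62<C(2/\sqrt5)<1.70 .\tag{4.20}$$

### 4.5 The phase diagram

Let $a\ge0$ and $T>T_d$. By (3.8), chiral symmetry is broken if and only if

$$TL<C(a)\qquad\text{or}\qquad T(2\pi R-L)<C(-a).\tag{4.21}$$

In the first case the branes join across the arc of length $L$. In the second they join across the other arc.

The two conditions never hold together. For $a\ge a_0$ this is because $C(-a)=0$. For $a<a_0$, equations (3.15), (4.15) and (4.17) give

$$C(a)+C(-a)\le C(0.3)+C(0)<0.91<2\pi RT .$$

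So there is no transition between two connected configurations, and above $T_d$ there is at most one transition. This establishes (1.1).

Deconfinement and chiral symmetry restoration coincide precisely when

$$C(a)\le\frac L{2\pi R}\le1-C(-a).\tag{4.22}$$

There are three types of phase diagram.

| Coupling | Separations with an intermediate phase |
|---|---|
| $0\le a<a_0$ | $L<2\pi R\,C(a)$, and $L>2\pi R\,(1-C(-a))$ |
| $a_0\le a<a_*$ | $L<2\pi R\,C(a)$ only |
| $a_*\le a<1$ | all $0<L<2\pi R$ |

The diagrams for negative $a$ follow from $L\to2\pi R-L$.

At $a=0$ the numerical value $C(0)=0.169$ of [6] turns the left inequality in (4.22) into their condition $L/R\geq1.06$. At $\tilde a=1$ we find instead, for every separation,

$$\frac{1.62}L<T_\chi<\frac{1.70}L,\qquad T_\chi>1.62\,T_d .\tag{4.23}$$

### 4.6 General model

Consider a charged probe of codimension one in near extremal $AdS_{d+1}$, with $d\ge3$. Its action is (2.3) with $f=1-u^{-d}$ and the replacements $u^5\to u^d$, $u^3\to u^{d-2}$. The subtracted divergence is $2bU^{d-1}/(d-1)$.

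Sections 3 and 4.1–4.3 then hold with $\nu=1/d$ and $C=d\,\lambda_c/4\pi$. Apart from the numerical values, they use only $0<\nu<1/2$ and the existence of a zero of $K$. The zero exists by the first line of (3.14), since

$$I(1+\nu)<\frac\pi2<d-1<(1-\nu)I(\nu).$$

So in every such dimension the confining background has a unique minimum. The black hole has a single stable connected branch for $a>-a_0(d)$, with a first order transition at a value of $TL$ that increases strictly with the charge.

For $d=4$ and $\epsilon=0$ this is the effective action of [11] at zero magnetic field, with $a$ equal to minus their charge parameter. Section 4.2 proves, for all charges above threshold, the single maximum of the separation that they observed numerically. The series (3.14) places the threshold in $0.35<a_0(4)<0.36$. This agrees with the limiting flux $f^2\approx0.56$ quoted in [12], which corresponds to $|a|=f^2/(1+f^2)\approx0.36$.

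## 5 Summary

We have found the thermal phase diagram of the non critical D4/$\overline{\rm D4}$ model for all couplings $|a|<1$. The inequality (3.7) reduces the minimization over embeddings to one variable. The identities (4.3) and (4.5), together with (4.8), then fix the number of branches in the two backgrounds.

Finiteness of the free energy gives no reason to drop the CS term, and keeping it changes the physics. For $|a|\ge a_*$ the line on which deconfinement and chiral symmetry restoration occur together is absent. At $\tilde a=1$ the deconfined phase with broken chiral symmetry exists for every $L$ and extends at least to $1.62\,T_d$.

These results concern the model as defined in [3, 6], namely probe branes with the action (2.3) in the two-derivative background. The curvature of that background is of order one in string units. We have not estimated the resulting corrections, nor included the brane-antibrane tachyon. The analysis also does not determine the value of $a$, on which the similarity between the critical and non critical phase diagrams is now seen to depend.
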